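\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{ppn}{Proposition}[section]
\newtheorem{lem}[ppn]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[ppn]{Definition}
\newtheorem{ex}[ppn]{Example}
\newtheorem{rmk}[ppn]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}

\title[Minimal Lagrangian connections]{Minimal Lagrangian Connections: the Torus,\\ Projective Rigidity and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

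\begin{document}

\begin{abstract}
We complete Mettler's classification of minimal Lagrangian connections on compact oriented surfaces by treating the torus in every signature. The Lorentzian connections live on translation tori and on branched Hopf tori, and we determine exactly which branching data occur. We also confirm his speculation that in negative Euler characteristic such a connection is determined by its unparametrised geodesics. In every dimension at least three this uniqueness fails, and every Riemannian metric on a compact manifold is induced by a minimal Lagrangian connection.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Two torsion-free connections on the tangent bundle of an $n$-manifold $M$ are \emph{projectively equivalent} if their geodesics agree up to parametrisation. By work of Dunajski and Mettler~\cite{DM}, the members of an equivalence class are the sections of an affine bundle over $M$, whose total space carries a canonical symplectic form and a canonical metric of split signature. The section corresponding to $\nabla$ is Lagrangian precisely when $\Ric(\nabla)$ is symmetric. It pulls the metric back to the \emph{induced metric}
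\[
g=-\frac{1}{n-1}\Ric^+(\nabla),
\]
where $\Ric^+$ is the symmetric part of the Ricci tensor. Following Mettler~\cite{Met}, we call $\nabla$ \emph{minimal} if $g$ is non-degenerate and the section is a minimal submanifold. We call $\nabla$ \emph{spacelike} or \emph{timelike} if $g$ is positive or negative definite. On a surface we call it \emph{Lorentzian} if $g$ is indefinite.

The main theorem of~\cite{Met} classifies the minimal Lagrangian connections on a compact oriented surface $\Sigma$ with $\chi(\Sigma)\neq0$. On the sphere they are the Levi-Civita connections of positively curved metrics. For $\chi(\Sigma)<0$ they are spacelike, and are parametrised by a conformal structure together with either a closed $1$-form or a non-trivial cubic differential that is holomorphic up to a twist. The projectively flat ones correspond to the properly convex structures of Labourie~\cite{Lab} and Loftin~\cite{Lof}.

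The concluding remarks of~\cite{Met} leave two questions about surfaces open. The first concerns the torus, where Lorentzian connections may occur and the governing equation is then hyperbolic. The second is whether, for $\chi(\Sigma)<0$, a projective class can contain two minimal Lagrangian connections. We answer both, and then turn to dimensions $n\geqslant3$.

\subsection{Main results}

Our description of the Lorentzian connections uses two kinds of \emph{model tori} $\C/\Lambda$, specified in Definition~\ref{def:model}. Each comes with real functions $X,Y$ and a cubic form $\hat C=\pm\dd X^3\pm\dd Y^3$ on the universal cover, and with a character $\lambda:\Lambda\to\R^+$. On a \emph{translation torus} we have $X+\ii Y=z$. On a \emph{branched Hopf torus} we have $X+\ii Y=\e^z$, and $\hat C$ may degenerate along the circles where $XY=0$. The orders of degeneracy are arbitrary apart from two parity conditions.

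\begin{mainthm}\label{thm:torus}
Every minimal Lagrangian connection on an oriented torus $\Sigma$ is spacelike or Lorentzian.
\begin{itemize}
\item[(i)] The spacelike ones are in bijection with the pairs $(g,\theta)$, where $g$ is an arbitrary Riemannian metric and $\theta:(\Sigma,g)\to\R/2\pi\Z$ is a harmonic map.
\item[(ii)] Up to orientation preserving diffeomorphism, the Lorentzian ones are exactly the connections
\[
\nabla=\nabla^{\hat g}+\hat g^{-1}\hat C
\]
on model tori. Here $\hat g$ is a smooth Lorentzian metric on the universal cover that is a positive multiple of $\dd X\dd Y$ where $XY\neq0$ and satisfies
\[
\phi^*\hat g=\lambda(\phi)^3\hat g\quad(\phi\in\Lambda),\qquad K_{\hat g}<\tfrac12|\hat C|^2_{\hat g}.
\]
Every model torus admits such a metric, and $\nabla$ determines $(\hat g,\hat C)$ up to a common positive constant factor.
\end{itemize}
\end{mainthm}

Together with~\cite{Met}, this classifies the minimal Lagrangian connections on all compact oriented surfaces. The substance lies in part (ii). Locally, the cubic form of a Lorentzian connection depends on two arbitrary functions of one variable. We show that on a torus the dynamics of the null foliations forces it into one of countably many finite-dimensional families.

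The next theorem settles the second question. It needs neither the Lagrangian condition nor an orientation. We write $\iota(\gamma)=\gamma\otimes\mathrm{Id}+\mathrm{Id}\otimes\gamma$, and $\Area(\nabla)$ for the area of the induced metric.

\begin{mainthm}\label{thm:rigid}
Let $\nabla$ be a spacelike minimal connection on a compact surface $\Sigma$, with induced metric $g$. If $\nabla'=\nabla+\iota(\gamma)$ satisfies $\Ric^+(\nabla')\leqslant0$, then
\[
\Area(\nabla')\leqslant\Area(\nabla)-\frac12\int_\Sigma|\gamma|_g^2\,dA_g.
\]
Hence a projective class on $\Sigma$ contains at most one spacelike minimal connection. If $\chi(\Sigma)<0$, it contains at most one minimal Lagrangian connection.
\end{mainthm}

Uniqueness fails for timelike and for Lorentzian connections (Example~\ref{ex:hopf}). One would like to retain it for spacelike connections in all dimensions, as holds for properly convex structures. This is false. Moreover, while the induced metric on a surface is constrained by its area (Proposition~\ref{ppn:definite}), in higher dimensions it is not constrained at all.

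\begin{mainthm}\label{thm:high}
Let $n\geqslant3$.
\begin{itemize}
\item[(i)] For every Riemannian metric $g$ on a compact $n$-manifold, each of $g$ and $-g$ is the induced metric of a minimal Lagrangian connection.
\item[(ii)] There is a projective class containing two distinct spacelike minimal Lagrangian connections, on $S^1\times S^2$ if $n=3$ and on the $n$-torus if $n\geqslant4$.
\end{itemize}
\end{mainthm}

\subsection{Related work}

Theorem~\ref{thm:torus}(i) follows readily from the structure equations of~\cite{Met}, as anticipated there, and a result of Kazdan and Warner~\cite{KW}. Fox~\cite{Fox} classified the closely related Riemannian Einstein AH structures on compact surfaces, including the torus. Our local Lorentzian equations extend the classical ones for indefinite affine spheres, for which see~\cite{BS}.

Special cases of the uniqueness in Theorem~\ref{thm:rigid} are due to Mettler~\cite{MetGR}, for two Weyl connections, and to Mettler and Paternain~\cite{MP}, when one of the two connections is Weyl. Our short proof combines an integral identity from~\cite[\S3]{Met} with the inequality of the arithmetic and geometric means. It is in the spirit of Mealy's volume maximisation results~\cite{Mea}.

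\v Cap and Mettler~\cite{CM} studied minimal Lagrangian connections in all dimensions, and related them to a Monge--Amp\`ere equation and to proper convexity when the projective structure is flat. For curved structures, minimality in the sense of~\cite{Met} is a different condition from that equation; see Remark~\ref{rmk:MA}. Connections with prescribed Ricci tensor were constructed locally, in the analytic category and without the minimality constraint, by Opozda and Mikulski~\cite{OM}. The proof of Theorem~\ref{thm:high}(i) borrows Nash's decomposition into squares~\cite{Nash} and the idea that fast oscillations contribute an averaged Ricci term~\cite{Bur}. Part (ii) uses bifurcation from a simple eigenvalue, compare~\cite{CR}.

\section{Preliminaries}

Manifolds are smooth, connected and without boundary, connections are torsion-free, and repeated indices are summed. We write $\nabla^g$ for the Levi-Civita connection of $g$. The Ricci tensor of a connection has components
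\begin{equation}\label{eq:ric}
\partial_k\Gamma^k_{ij}-\partial_i\Gamma^k_{kj}+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{il}\Gamma^l_{kj}.
\end{equation}
The connections projectively equivalent to $\nabla$ are those of the form $\nabla'=\nabla+\iota(\gamma)$ with $\gamma$ a $1$-form. By~\eqref{eq:ric}, the skew part of the Ricci tensor changes by a multiple of $\dd\gamma$, and the induced metrics are related by
\begin{equation}\label{eq:change}
g'=g+\mathrm{Sym}\nabla\gamma-\gamma\otimes\gamma.
\end{equation}

\begin{lem}\label{lem:min}
A connection $\nabla$ with non-degenerate induced metric $g$ is minimal if and only if $B=\nabla-\nabla^g$ satisfies $g^{ij}B^k_{ij}=0$. Equivalently, $\nabla_i\big(|\det g|^{1/2}g^{ij}\big)=0$, where the bracket is regarded as a tensor density.
\end{lem}

\begin{proof}
A non-degenerate submanifold is minimal if and only if its volume is stationary under compactly supported variations, and small variations of a section are sections. We have
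\begin{equation}\label{eq:div}
\tr_g\nabla\gamma=\Div_g\gamma-\gamma(\tr_gB).
\end{equation}
So by~\eqref{eq:change} the first variation of the volume is $-\frac12\int\gamma(\tr_gB)\,dV_g$. Finally, $\nabla_i(|\det g|^{1/2}g^{ij})=|\det g|^{1/2}g^{ik}B^j_{ik}$.
\end{proof}

In terms of $R_{ij}=\Ric^+(\nabla)_{ij}$ and its inverse, the condition reads $R^{ij}(2\nabla_iR_{jk}-\nabla_kR_{ij})=0$, which is the minimality equation of~\cite{Met}.

\section{The definite case}

Let $\Sigma$ be a compact oriented surface. By~\cite[\S5]{Met}, the timelike (upper sign) and spacelike (lower sign) minimal Lagrangian connections are in bijection with the triples $(g,\beta,C)$ of a Riemannian metric, a $1$-form and a cubic differential such that
\begin{equation}\label{eq:vortex}
K_g=\pm1+2|C|_g^2+\delta_g\beta,\qquad\bar\partial C=(\beta-\ii\star_g\beta)\otimes C,\qquad\dd\beta=0.
\end{equation}
Here $\Ric(\nabla)=\pm g$. The Gauss--Bonnet theorem excludes the timelike case when $\chi(\Sigma)\leqslant0$. In~\cite{Met} the system is solved for $g$. We fix $g$ instead, and use the following result from~\cite[\S10]{KW}: if $f,k\in C^\infty(\Sigma)$ satisfy $f\geqslant0$, $f\not\equiv0$ and $\int k\,dA_g>0$, then $\Delta v=f\e^{v}-k$ has exactly one smooth solution.

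\begin{ppn}\label{ppn:definite}
Suppose $\chi(\Sigma)\leqslant0$ and let $g$ be a Riemannian metric on $\Sigma$. Then $g$ is induced by a minimal Lagrangian connection if and only if $\Area(g)\geqslant-2\pi\chi(\Sigma)$. If equality holds, these connections correspond to the harmonic $1$-forms. Otherwise they correspond to the pairs $(\beta_0,\R^+C_0)$ with $\beta_0$ a harmonic $1$-form, $C_0\not\equiv0$ and $\bar\partial C_0=(\beta_0-\ii\star_g\beta_0)\otimes C_0$.
\end{ppn}

\begin{proof}
Write $\beta=\beta_0+\dd v$ with $\beta_0$ harmonic, and $C=\e^{2v}C_0$. The pair $(v,C_0)$ is unique up to $(v+c,\e^{-2c}C_0)$ with $c\in\R$. The system~\eqref{eq:vortex} becomes the stated equation for $C_0$ together with
\[
\Delta v=2|C_0|_g^2\,\e^{4v}-(K_g+1).
\]
The integral of $K_g+1$ is $\Area(g)+2\pi\chi(\Sigma)$. If it is negative, there is no solution. If it is zero, then $C_0=0$ and $v$ solves a Poisson equation. If it is positive, then $C_0\not\equiv0$, and every such $C_0$ determines a unique $v$. Suitable pairs exist, as we may take $\beta_0=0$ and $C_0$ holomorphic.
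\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}(i)]
Let $z$ be a uniformising coordinate for $g$, and write $C_0=c\,\dd z^3$ and $\beta_0=\dd\psi$ with $\psi$ real linear. The equation for $C_0$ says that $\e^{-2\psi}c$ is holomorphic. As $c$ is doubly periodic and not identically zero, the argument principle shows that it has no zeros. Then $\log|c|$ is harmonic and periodic, hence constant. So $c=\e^{\ii\theta}$ up to a positive factor, with $\theta$ harmonic. Conversely, a harmonic $\theta$ determines the harmonic form $\beta_0$ through $\beta_0-\ii\star_g\beta_0=\ii\bar\partial\theta$.
\end{proof}

\section{The Lorentzian case}

A compact oriented surface with a Lorentzian metric is a torus, so in this section $\Sigma$ is an oriented torus.

\subsection{Structure equations}

Let $\nabla$ be a Lorentzian connection. We call local coordinates $(x,y)$ \emph{adapted} if they are positively oriented and $g=2\rho\,\dd x\dd y$ with $\rho>0$. They are unique up to $(x,y)\mapsto(f_1(x),f_2(y))$ with $f_1'f_2'>0$. In particular, the null foliations $\F=\ker\dd x$ and $\F'=\ker\dd y$ are globally defined.

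\begin{lem}\label{lem:local}
A connection is Lorentzian and minimal Lagrangian, with adapted coordinates $(x,y)$, if and only if locally
\[
\nabla_{\partial_x}\partial_x=w_x\partial_x+a\e^{-w}\partial_y,\qquad\nabla_{\partial_x}\partial_y=0,\qquad\nabla_{\partial_y}\partial_y=w_y\partial_y+b\e^{-w}\partial_x
\]
for functions $w(x,y)$, $a(x)$ and $b(y)$ satisfying
\begin{equation}\label{eq:ineq}
\rho=w_{xy}+ab\,\e^{-2w}>0.
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla^g_{\partial_x}\partial_y=0$, Lemma~\ref{lem:min} says that minimality amounts to $\nabla_{\partial_x}\partial_y=0$. Put $p=\Gamma^x_{xx}$, $q=\Gamma^y_{yy}$, $A=\Gamma^y_{xx}$ and $B=\Gamma^x_{yy}$. By~\eqref{eq:ric} the Ricci tensor is then
\[
\begin{pmatrix}A_y+qA&-q_x-AB\\-p_y-AB&B_x+pB\end{pmatrix}.
\]
It is symmetric if and only if locally $p\,\dd x+q\,\dd y=\dd w$. In that case the diagonal vanishes if and only if $(\e^wA)_y=(\e^wB)_x=0$.
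\end{proof}

With $\hat g=2\e^w\dd x\dd y$ and $\hat C=a\,\dd x^3+b\,\dd y^3$ we have $\nabla=\nabla^{\hat g}+\hat g^{-1}\hat C$. Moreover $K_{\hat g}=-\e^{-w}w_{xy}$ and $|\hat C|^2_{\hat g}=2ab\,\e^{-3w}$, so~\eqref{eq:ineq} is the inequality in Theorem~\ref{thm:torus}. The metric $\hat g$ is the positive multiple of $g$ whose area form $\e^w\dd x\wedge\dd y$ is $\nabla$-parallel. Therefore $(\hat g,\hat C)$ is defined on the universal cover and is unique up to a common positive constant. Deck transformations act by
\begin{equation}\label{eq:equiv}
\phi^*(\hat g,\hat C)=\lambda(\phi)^3(\hat g,\hat C)
\end{equation}
for a character $\lambda:\pi_1(\Sigma)\to\R^+$.

The form $w_{xy}\,\dd x\wedge\dd y$ descends to $\Sigma$. Up to sign it is the curvature of $\nabla^{\hat g}$ on the real line bundle $T\F'$, so it is exact. Integrating~\eqref{eq:ineq}, we find that
\begin{equation}\label{eq:somewhere}
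ab>0\quad\text{somewhere on }\Sigma.
\end{equation}

\subsection{The zeros of the cubic form}

We recall the structure of a smooth foliation of the torus, which goes back to Kneser and Denjoy; see~\cite[Chapter I]{HH}. Either all leaves are dense, or there are closed leaves. In the second case the closed leaves all represent $\pm\phi$ for one primitive $\phi\in\pi_1(\Sigma)$, and their union is closed. Each component of its complement is an annulus in which every leaf spirals towards both boundary leaves.

Near a lift of a closed leaf $\ell$ of $\F$ we can choose adapted coordinates in which the lift is $\{x=0\}$ and
\[
\phi(x,y)=(\eta(x),y+1),\qquad\eta(0)=0,\quad\eta'>0.
\]
We call $x>0$ the \emph{right} side of $\ell$. This depends only on $\phi$ and the orientation. With $\lambda=\lambda(\phi)$, equation~\eqref{eq:equiv} becomes
\begin{align}
w(\eta(x),y+1)+\log\eta'(x)&=w(x,y)+3\log\lambda,\label{eq:holw}\\
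a(\eta(x))\,\eta'(x)^3&=\lambda^3a(x).\label{eq:hola}
\end{align}

\begin{lem}\label{lem:leaf}
If $a(0)=0$ and $\eta'(0)=1$, then $\eta''(0)<0$.
\end{lem}

\begin{proof}
Differentiating~\eqref{eq:holw} at the origin gives $\eta''(0)=-\int_0^1w_{xy}(0,y)\,\dd y$. The integrand is positive by~\eqref{eq:ineq}.
\end{proof}

\begin{ppn}\label{ppn:zeros}
Suppose that $a$ vanishes on a leaf of $\F$. Then this leaf is closed, $\lambda\neq1$ on its homotopy class, and near it $a=cx^j$ in suitable adapted coordinates, with $c\neq0$ and $j\geqslant1$ an integer. The same holds for $b$ and $\F'$.
\end{ppn}

\begin{proof}
The zero set of $a$ is a closed union of leaves, and by~\eqref{eq:somewhere} it is not all of $\Sigma$. So $\F$ has closed leaves. Near any of them the function $X(x)=\int_0^x|a|^{1/3}$ is non-decreasing, is strictly increasing where $a\neq0$, and satisfies $X\circ\eta=\lambda X$ by~\eqref{eq:hola}.

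Suppose first that $\lambda=1$. Then $\eta$ fixes every $x$ with $a(x)\neq0$. Every non-closed leaf spirals towards a closed one, so $a$ vanishes on all non-closed leaves. A boundary point of $\{a\neq0\}$ thus lies on a closed leaf with $a(0)=0$, for which the fixed points of $\eta$ accumulate at $0$. This gives $\eta'(0)=1$ and $\eta''(0)=0$, contradicting Lemma~\ref{lem:leaf}.

Hence $\lambda\neq1$, and after inverting $\phi$ if necessary we have $\lambda<1$. Now $X\circ\eta=\lambda X$ shows that
\begin{equation}\label{eq:contract}
|\eta(x)|<|x|\quad\text{whenever }x\neq0\text{ and }a(x)\neq0.
\end{equation}
In particular, $a$ is non-zero on some non-closed leaf. Let $\mathcal A_1$ be the complementary annulus containing that leaf, and let $\ell_1$ be its right boundary. Near $\ell_1$ the annulus is given by $x<0$. By~\eqref{eq:contract} there are points $x<0$ arbitrarily close to $0$ with $\eta(x)>x$. Therefore $\mu:=\eta'(0)\leqslant1$, and if $\mu=1$ then $\eta''(0)\geqslant0$. But $\mu=1$ forces $a(0)=0$ by~\eqref{eq:hola}, which contradicts Lemma~\ref{lem:leaf}. So $\mu<1$.

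By Sternberg's theorem~\cite{Ste}, a smooth germ with $0<\eta'(0)<1$ is smoothly linearisable, so we may assume that $\eta(x)=\mu x$. Then $a(\mu x)=\kappa a(x)$ with $\kappa=(\lambda/\mu)^3$. Choose $N$ with $\mu^N<\kappa$. The Taylor polynomial of $a$ of degree $N-1$ and the remainder $R$ satisfy this equation separately. The polynomial is thus a monomial, and $R(x)=\kappa^{-k}R(\mu^kx)\to0$ as $k\to\infty$. We conclude that $a=cx^j$ on both sides of $\ell_1$, with $c\neq0$ and $j\geqslant0$.

It follows that $a$ has no zeros in $\mathcal A_1$. It also follows that $\ell_1$ is the left boundary of a complementary annulus $\mathcal A_2$ on which $a\not\equiv0$. Repeating the argument produces consecutive closed leaves $\ell_1,\ell_2,\dots$, each with $\eta'(0)<1$. They cannot accumulate. Otherwise the map $\eta$ of a limit leaf would have two consecutive fixed points with derivative less than $1$, which is impossible. So the sequence closes up and the closed annuli cover $\Sigma$. This proves the claim for $a$. For $b$, reverse the orientation and exchange $x$ and $y$.
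\end{proof}

\subsection{Model tori}

\begin{defn}\label{def:model}
A \emph{translation torus} is $\C/\Lambda$ for any lattice $\Lambda$, with $X+\ii Y=z$, $\hat C=\dd X^3+\dd Y^3$ and $\lambda=1$.

For a \emph{branched Hopf torus}, take an integer $k\geqslant1$, a lattice $\Lambda$ with $\operatorname{Im}\Lambda=k\pi\Z$, and a $2k$-periodic sequence $(j_r)_{r\in\Z}$ of non-negative integers such that
\begin{equation}\label{eq:parity}
j_{2r-1}\equiv j_{2r}\ \text{ for all }r,\qquad j_2+j_4+\dots+j_{2k}\equiv k\pmod 2.
\end{equation}
Put $X+\ii Y=\e^z$ and $\lambda(\phi)=|\e^\phi|$. Let $L_r$ be the line $\operatorname{Im}z=r\pi/2$ and $S_r$ the open strip between $L_r$ and $L_{r+1}$. Thus $X$ vanishes on $L_r$ for odd $r$, and $Y$ does so for even $r$. We change the smooth structure along $L_r$ by replacing the vanishing coordinate $U\in\{X,Y\}$ with
\[
\sgn(U)|U|^{\nu_r},\qquad\nu_r=\frac{3}{j_r+3}.
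\]
Finally, $\hat C=\epsilon\,\dd X^3+\epsilon'\dd Y^3$, where the signs $\epsilon,\epsilon'$ are constant on each strip and agree on $S_0$. They change only across the lines $L_r$ with $j_r$ odd: there $\epsilon$ changes if $r$ is odd, and $\epsilon'$ changes if $r$ is even.
\end{defn}

Near $L_r$ with $r$ odd, $\epsilon\,\dd X^3$ is a constant multiple of $x^{j_r}\dd x^3$ in the new coordinate $x$, and similarly for even $r$. So $\hat C$ is smooth. The lattice acts smoothly, and $\phi\in\Lambda$ with $\operatorname{Im}\phi=k\pi$ multiplies $X$ and $Y$ by $(-1)^k\lambda(\phi)$. Hence $\phi^*\hat C=\lambda(\phi)^3\hat C$ holds precisely when the sums of $j_r$ over the even and over the odd $r$ in a period are both congruent to $k$. The first condition in~\eqref{eq:parity} says that $\epsilon\epsilon'=1$ on every even strip. So~\eqref{eq:parity} is equivalent to these two properties together.

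\begin{ex}
For $k=1$ and $j_r=1$ we obtain, up to a constant factor, the form $\hat C=x\,\dd x^3+y\,\dd y^3$ on the quotient of $\R^2\setminus\{0\}$ by a negative homothety. The resulting connections are not time-orientable.
\end{ex}

Call a metric on the universal cover of a model torus \emph{compatible} if it satisfies the conditions in Theorem~\ref{thm:torus}(ii), except possibly the inequality. The first part of the next lemma does not involve the signs or the parity conditions.

\begin{lem}\label{lem:hopf}
Consider a branched Hopf torus and let $\phi_0$ generate $\Lambda\cap\R$.
\begin{itemize}
\item[(i)] For every compatible metric and every even $r$, the integral of $w_{xy}\,\dd x\wedge\dd y$ over the annulus $S_r/\phi_0$ is negative.
\item[(ii)] There is a compatible metric satisfying~\eqref{eq:ineq}.
\end{itemize}
\end{lem}

\begin{proof}
On $S_r$ put $t=\log|X/Y|$ and consider
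\[
\hat g=2|XY|^{1/2}\e^{f_r(t)}\dd X\dd Y,
\]
with $f_{r+2k}=f_r$. This is homogeneous of degree $3$. In the coordinates $(X,Y)$ we have $w_{XY}=-f_r''/(XY)$, so~\eqref{eq:ineq} reads
\begin{equation}\label{eq:ode}
(-1)^rf_r''<\epsilon\epsilon'\,\e^{-2f_r}.
\end{equation}
The two ends of the $t$-axis correspond to the boundary lines of $S_r$. Fix $c\in\R$. Near the end belonging to a line with exponent $\nu$, we require
\begin{equation}\label{eq:ends}
f_r=c+\left(\tfrac32-\nu\right)|t|-(-1)^r\e^{-\nu|t|}.
\end{equation}
On both sides of a line where $X=0$, in the coordinates $x=\sgn(X)|X|^\nu$ and $y=Y$, this gives
\[
w=c-\log\nu+(2-\nu)\log|y|-\sgn(y)\,x|y|^{-\nu},\qquad w_{xy}=\nu|y|^{-\nu-1}>0.
\]
The lines where $Y=0$ are symmetric. Thus $\hat g$ is smooth and compatible, and~\eqref{eq:ineq} holds on all the lines, where $ab\geqslant0$ or $ab$ is controlled by the choice of $c$ below.

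(i) For such a metric the integral equals $-|\phi_0|\int_\R f_r''\,\dd t$. This is negative, because $\frac32-\nu>0$ at both ends. Any other compatible metric is $\e^u\hat g$ with $u\in C^\infty(\Sigma)$, and the integral changes by the boundary integral of $-u_x\dd x$. This form vanishes on the boundary leaf of $\F$ and equals $-\dd u$ on the boundary leaf of $\F'$. So the integral is unchanged.

(ii) For odd $r$, the two expressions~\eqref{eq:ends} are strictly convex and their asymptotes meet at $t=0$. We can therefore take $f_r=c+f_r^0$, where $f_r^0$ is independent of $c$ and $(f_r^0)''>0$ everywhere. Then $w_{xy}>0$ on the closed odd annuli, which include all the lines. Increasing $c$ leaves $w_{xy}$ unchanged and scales $ab\,\e^{-2w}$ down. By compactness,~\eqref{eq:ineq} holds on these annuli for large $c$. Fix such a $c$.

For even $r$ we have $\epsilon\epsilon'=1$, so we need $f_r''<\e^{-2f_r}$. Let $f_\pm$ denote the expressions~\eqref{eq:ends} on the half-lines $\pm t\geqslant0$. They are concave and hence satisfy this inequality. So does
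\[
f^P(t)=\log\left(P^{-1}\cosh Pt\right)-1,
\]
since $(f^P)''=\e^{-2}\e^{-2f^P}$. For large $P$ we have $f^P<f_\pm-1$ near $t=0$ and $f^P>f_\pm+1$ for $|t|\geqslant1$. Let $\vartheta$ be a smooth convex function with $\vartheta(s)=|s|/2$ for $|s|\geqslant1$, and put
\[
f_r=\tfrac12(f^P+f_\pm)-\vartheta(f^P-f_\pm)\quad\text{for }\pm t\geqslant0.
\]
This function equals $f^P$ near $0$ and $f_\pm$ for $|t|\geqslant1$. It is at most $\min(f^P,f_\pm)$, and $f_r''$ is at most a convex combination of $(f^P)''$ and $f_\pm''$. Hence $f_r''<\e^{-2f_r}$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:torus}(ii)]
By Lemma~\ref{lem:local}, the stated data define a Lorentzian minimal Lagrangian connection on $\C/\Lambda$, and we have seen that it determines $(\hat g,\hat C)$ up to scale. A suitable $\hat g$ exists by Lemma~\ref{lem:hopf}(ii), or on a translation torus by taking $w=0$.

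Conversely, let $\nabla$ be Lorentzian and minimal Lagrangian. On the universal cover choose adapted coordinates whose transition functions $f_1,f_2$ are increasing. Then $|a|^{1/3}\dd x$ and $|b|^{1/3}\dd y$ are globally defined continuous closed forms. Let $X$ and $Y$ be primitives. By Proposition~\ref{ppn:zeros} they are locally strictly increasing functions of $x$ and $y$ respectively, so $Z=X+\ii Y$ is an orientation preserving local homeomorphism. By~\eqref{eq:equiv},
\[
Z\circ\phi=\pm\lambda(\phi)Z+\text{const}.
\]
The charts given by $Z$ therefore make $\Sigma$ into a Riemann surface $\C/\Lambda$ with a complex affine structure. The holomorphic function $Z''/Z'$ is $\Lambda$-periodic, hence constant. After an affine change of $z$ and a translation of $Z$, we have $Z=z$ or $Z=\e^z$.

If $Z=z$, then $\lambda=1$. By Proposition~\ref{ppn:zeros} neither $a$ nor $b$ has zeros, and by~\eqref{eq:somewhere} they have the same sign. Replacing $Z$ by $-Z$ if necessary, we obtain a translation torus.

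If $Z=\e^z$, then $\e^\phi=\pm\lambda(\phi)$ for all $\phi\in\Lambda$, so $\operatorname{Im}\Lambda=k\pi\Z$ for some $k\geqslant1$. A lifted leaf on which $a$ vanishes is invariant under some $\phi$ with $\lambda(\phi)\neq1$. Since $X$ is constant on it, $X=0$ there, so the leaf is a line $L_r$ with $r$ odd. Near it $a=cx^{j_r}$, and hence $x$ is a constant multiple of $\sgn(X)|X|^{\nu_r}$. The same applies to $b$ and the even lines. On the remaining lines we put $j_r=0$. The sequence $(j_r)$ is $2k$-periodic by~\eqref{eq:equiv}.

The smooth structure of $\Sigma$ is thus the one in Definition~\ref{def:model}, and $\hat C=\epsilon\,\dd X^3+\epsilon'\dd Y^3$ with $\epsilon=\sgn a$ and $\epsilon'=\sgn b$ changing as described there. Lemma~\ref{lem:hopf}(i) and~\eqref{eq:ineq} force $\epsilon\epsilon'=1$ on every even strip. Together with~\eqref{eq:equiv}, this gives~\eqref{eq:parity}.
\end{proof}

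\section{Projective rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $g'\geqslant0$ be the induced metric of $\nabla'$. By~\eqref{eq:change},~\eqref{eq:div} and Lemma~\ref{lem:min},
\[
\tr_gg'=2+\Div_g\gamma-|\gamma|_g^2.
\]
The eigenvalues of $g'$ with respect to $g$ are non-negative, so their geometric mean is at most $\frac12\tr_gg'$. Integration gives the inequality. If $\nabla'$ is also spacelike and minimal, the same inequality with the roles exchanged gives $\Area(\nabla)\leqslant\Area(\nabla')$, and hence $\gamma=0$. If $\chi(\Sigma)<0$, then every minimal Lagrangian connection is spacelike, as one sees from~\eqref{eq:vortex} on the orientation cover.
\end{proof}

\begin{ex}\label{ex:hopf}
On the sphere, the images of the round Levi-Civita connection under projective transformations are projectively equivalent, timelike and minimal Lagrangian. For a Lorentzian example, let $\partial$ be the flat connection on $(\R^2\setminus\{0\})/(v\sim2v)$. For a positive definite quadratic form $Q$ put $u=Q^{1/3}$ and $\nabla=\partial-\iota(\dd u/u)$. Then $\nabla$ is Lagrangian with $g=-u^{-1}\Hess u$, and $\det\Hess u$ is a negative constant times $u^{-4}$. The condition in Lemma~\ref{lem:min} becomes $\partial_i(u^{-2}|\det g|^{1/2}g^{ij})=0$. It holds because the bracket is a constant multiple of the cofactor matrix of $\Hess u$. So one projective class contains a two-parameter family of Lorentzian minimal Lagrangian connections.
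\end{ex}

\begin{rmk}\label{rmk:MA}
The Monge--Amp\`ere equation of~\cite{CM} asks that the volume form of $g$ be $\nabla$-parallel. This differs from minimality for curved structures: the Levi-Civita connection of a surface of non-constant negative curvature is minimal and does not satisfy it.

Nor can ``at most one'' in Theorem~\ref{thm:rigid} be replaced by ``exactly one'', even if the class contains a volume preserving spacelike connection. Let $\chi(\Sigma)<0$ and let $g_0$ have curvature $K\leqslant0$ vanishing at exactly one point; such metrics exist by~\cite{KW}. If $f$ has positive definite Hessian at that point, then $\nabla^{g_0}+\iota(\varepsilon\,\dd f)$ is volume preserving and spacelike for small $\varepsilon>0$. On the other hand, taking traces with respect to $g_0$ in the proof above shows that every spacelike connection in the class has area less than $\Area(\nabla^{g_0})$. By Theorem~\ref{thm:rigid}, none of them is minimal.
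\end{rmk}

\section{Higher dimensions}

\subsection{Prescribing the induced metric}

Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geqslant3$. Let $\mathcal B$ be the space of tensor fields $B^k_{ij}=B^k_{ji}$ for which $g^{ij}B^k_{ij}=0$ and the $1$-form $\tau_j=B^k_{kj}$ is exact. For $B\in\mathcal B$,
\[
\Ric(\nabla^g+B)=\Ric(g)+LB+Q(B,B),
\]
where $(LB)_{ij}=\nabla^g_kB^k_{ij}-\nabla^g_i\tau_j$ and $Q$ is the symmetric bilinear map with $Q(B,B)_{ij}=\tau_kB^k_{ij}-B^k_{il}B^l_{kj}$. By Lemma~\ref{lem:min}, Theorem~\ref{thm:high}(i) follows once we solve
\begin{equation}\label{eq:main}
LB+Q(B,B)=S,\qquad B\in\mathcal B,
\end{equation}
for $S=\mp(n-1)g-\Ric(g)$. We write $\|\cdot\|_s$ for the norm of $W^{s,p}$ with $p=2n$.

\begin{lem}\label{lem:green}
There are linear operators $G$ and $\Pi$ on symmetric $2$-tensors with $LG=\mathrm{Id}-\Pi$. The operator $G$ takes values in $\mathcal B$ and is bounded from $W^{s-1,p}$ to $W^{s,p}$ for all integers $s\geqslant0$. The operator $\Pi$ is bounded from $W^{-1,p}$ to a finite-dimensional space $\mathcal K$ of smooth tensors.
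\end{lem}

\begin{proof}
On tensors with both traces zero, $L$ is the divergence $L_0$ and takes trace-free values. Its symbol is surjective. Indeed, given a trace-free $T$, work in an orthonormal frame whose first covector is the given one. Put $B^1_{ij}=T_{ij}$, let $(B^2_{ij})$ be a trace-free symmetric matrix with $B^2_{2j}=-T_{1j}$, and let the other components vanish. Hence $L_0L_0^*$ is elliptic. With its Green operator we obtain $G_0=L_0^*(L_0L_0^*)^{-1}$, and $L_0G_0=\mathrm{Id}-\Pi_0$, where $\Pi_0$ is the projection onto the kernel of $L_0L_0^*$.

For a function $u$ put $B_u=\iota(\dd u)-\frac2n\,g\otimes\operatorname{grad}u\in\mathcal B$. Then $\tr_gLB_u=-(n+1-\frac2n)\Delta u$. Given $f$, there are thus a unique $u$ of mean zero and a unique constant $c$ such that $f_0=f-LB_u-cg$ is trace-free. Put $Gf=B_u+G_0f_0$ and $\Pi f=cg+\Pi_0f_0$. The bounds are standard elliptic estimates.
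\end{proof}

\begin{lem}\label{lem:waves}
For $0<\varepsilon\leqslant1$ and $k$ in the unit ball of $\mathcal K$ there are smooth tensors $B_\varepsilon(k)\in\mathcal B$, depending smoothly on $k$, such that
\[
E_\varepsilon(k)=LB_\varepsilon(k)+Q(B_\varepsilon(k),B_\varepsilon(k))-S-k
\]
and all $V\in W^{1,p}$ satisfy
\[
\|B_\varepsilon\|_{L^\infty}+\|E_\varepsilon\|_0\leqslant C,\qquad\|E_\varepsilon\|_{-1}\leqslant C\varepsilon,\qquad\|Q(B_\varepsilon,V)\|_{-1}\leqslant C\varepsilon\|V\|_1,
\]
with $C$ independent of $\varepsilon$ and $k$.
\end{lem}

\begin{proof}
In a chart, the squares of the differentials of $x^i$ and $x^i+x^j$, $i<j$, form a basis of the symmetric $2$-tensors. Expand $S+k$ in such bases using a partition of unity by squares, and write each coefficient $t$ as $(t+R)-R$ with $R$ a large constant. This gives a finite sum
\[
S+k=\sum_\sigma s_\sigma\,a_\sigma(k)^2\,\dd\theta_\sigma^2,\qquad s_\sigma=\pm1.
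\]
Here $a_\sigma(k)$ is smooth in all variables and is supported in a fixed compact subset of a coordinate ball on which $\dd\theta_\sigma\neq0$. Rescaling the $\theta_\sigma$ by rapidly increasing constants, and the $a_\sigma$ inversely, we arrange that $\dd\theta_\sigma\pm\dd\theta_{\sigma'}\neq0$ on the intersection of these compact sets whenever $\sigma\neq\sigma'$.

Since $n\geqslant3$, on each ball there are orthonormal vector fields $e_1,e_2$ in $\ker\dd\theta_\sigma$. Define $J_\sigma$ by $J_\sigma e_1=e_2$, $J_\sigma e_2=-s_\sigma e_1$ and $J_\sigma=0$ on the orthogonal complement. Put
\[
B_\sigma(v,v')=\dd\theta_\sigma(v)J_\sigma v'+\dd\theta_\sigma(v')J_\sigma v.
\]
Both traces of $B_\sigma$ vanish, $\dd\theta_\sigma\circ B_\sigma=0$, and
\[
Q(B_\sigma,B_\sigma)=-\tr(J_\sigma^2)\,\dd\theta_\sigma^2=2s_\sigma\dd\theta_\sigma^2.
\]
We set
\[
B_\varepsilon(k)=\sum_\sigma a_\sigma(k)\cos(\theta_\sigma/\varepsilon)B_\sigma.
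\]
As $\dd\theta_\sigma\circ B_\sigma=0$, the operator $L$ produces no factor $\varepsilon^{-1}$. The non-oscillating part of $Q(B_\varepsilon,B_\varepsilon)$ is $S+k$. So $E_\varepsilon$ is a finite sum of terms $U\cos(\theta/\varepsilon)$, with $U$ smooth and independent of $\varepsilon$, and $\dd\theta\neq0$ on a fixed compact set containing its support. The tensor $Q(B_\varepsilon,V)$ has the same form with $\|U\|_1\leqslant C\|V\|_1$. One integration by parts along $\operatorname{grad}\theta/|\dd\theta|^2$ gives $\|U\cos(\theta/\varepsilon)\|_{-1}\leqslant C\varepsilon\|U\|_1$, and the estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(i)]
The tensor $B=B_\varepsilon(\Pi f)+Gf$ solves~\eqref{eq:main} precisely when $f$ is a fixed point of
\[
\Phi(f)=-E_\varepsilon(\Pi f)-2Q(B_\varepsilon(\Pi f),Gf)-Q(Gf,Gf).
\]
The set $\mathcal C=\{f:\|f\|_0\leqslant R,\ \|f\|_{-1}\leqslant\varepsilon^{1/2}\}$ is convex and is compact in $W^{-1,p}$. For small $\varepsilon$, the operator $\Pi$ maps it into the unit ball of $\mathcal K$. For $f\in\mathcal C$ we have $\|Gf\|_1\leqslant CR$ and $\|Gf\|_0\leqslant C\varepsilon^{1/2}$. The Gagliardo--Nirenberg inequality then gives $\|Gf\|_{L^\infty}\leqslant CR^{1/2}\varepsilon^{1/4}$. Hence
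\[
\|\Phi f\|_0\leqslant C\big(1+R^{1/2}\varepsilon^{3/4}\big),\qquad\|\Phi f\|_{-1}\leqslant C\big(\varepsilon+R\varepsilon+R^{1/2}\varepsilon^{3/4}\big),
\]
with $C$ independent of $R$ and $\varepsilon$. With $R=2C$ and $\varepsilon$ small, $\Phi$ maps $\mathcal C$ to itself. It is continuous there, because $G:W^{-1,p}\to L^p$ is continuous and $G(\mathcal C)$ is bounded in $L^\infty$. Schauder's theorem provides a fixed point $f\in L^p$. Finally, $W^{s,p}$ is an algebra for $s\geqslant1$, so $f\in W^{s-1,p}$ implies $f=\Phi(f)\in W^{s,p}$. Thus $f$ and $B$ are smooth.
\end{proof}

\subsection{Failure of rigidity}

Let $m=n-1$ and $M=S^1\times N$, where $(N,g_N)$ is a compact Riemannian $m$-manifold. Primes denote derivatives in the coordinate $t$ on $S^1$. Let $D^t$ be a smooth family of connections on $N$ such that both traces of $D^t-\nabla^{g_N}$ vanish and $\Ric(D^t)=r(t)g_N$. For functions $p,s,h$ of $t$, define $\nabla$ by
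\[
\Gamma^t_{tt}=p,\qquad\Gamma^t_{ab}=-h\,(g_N)_{ab},\qquad\Gamma^a_{tb}=s\delta^a_b,\qquad\Gamma^t_{ta}=\Gamma^a_{tt}=0,
\]
with $\Gamma^a_{bc}$ the symbols of $D^t$. By~\eqref{eq:ric}, $\nabla$ is Lagrangian with $g=\alpha\,\dd t^2+\beta g_N$, where now $\alpha$ and $\beta$ denote the functions given by
\begin{equation}\label{eq:ab}
\alpha=s'-ps+s^2,\qquad m\beta=h'+(p+(m-2)s)h-r.
\end{equation}
If $\alpha,\beta>0$, then $\tr_g(\nabla-\nabla^g)$ is a function of $t$ times $\partial_t$. It vanishes if and only if
\begin{equation}\label{eq:minred}
p-\frac{\alpha'}{2\alpha}+\frac{m\beta'}{2\beta}-\frac{m\alpha h}{\beta}=0.
\end{equation}

Suppose that $\alpha=1$, $\beta>0$ and~\eqref{eq:minred} holds. Put $H=h/\beta$ and $V=\beta^{m/2}$. For $\varphi\in C^\infty(S^1)$, the connection $\nabla+\iota(\varphi\,\dd t)$ is of the same form, with $p+2\varphi$ and $s+\varphi$ in place of $p$ and $s$. By the proof of Lemma~\ref{lem:min}, for small $\varphi$ it is minimal exactly when $\varphi$ is a critical point of
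\[
\mathcal V(\varphi)=\int_{S^1}(1+\varphi'-p\varphi-\varphi^2)^{1/2}(1+H\varphi)^{m/2}\,V\dd t.
\]
Expanding, we find $\mathcal V(\varepsilon\varphi)=\mathcal V(0)-\frac18\varepsilon^2q(\varphi)+O(\varepsilon^3)$, where
\[
q(\varphi)=\int_{S^1}\Big[\big(\varphi'-(p+mH)\varphi\big)^2+\big(4-2m(m-1)H^2\big)\varphi^2\Big]V\dd t.
\]

\begin{lem}\label{lem:bif}
Let $\nabla_c$, $0\leqslant c\leqslant c_1$, be minimal connections as above, with $p,H,V$ depending smoothly on $c$. Suppose that $q_0$ is positive definite and that $q_{c_1}$ takes a negative value. Then some $\nabla_c$ is projectively equivalent to a different spacelike minimal Lagrangian connection.
\end{lem}

\begin{proof}
Let $F_c$ be the Euler--Lagrange operator of $-\mathcal V_c$, a smooth map from a neighbourhood of $0$ in $C^2(S^1)$ to $C^0(S^1)$ with $F_c(0)=0$. Its linearisation is the Sturm--Liouville operator of $q_c/4$. The lowest eigenvalue $\mu(c)$ is simple, so it and its normalised positive eigenfunction $e_c$ are smooth in $c$. The gap to the second eigenvalue is bounded below, and $\mu(0)>0>\mu(c_1)$. Hence there is a compact interval $I$ on which the second eigenvalue is positive and at whose ends $\mu$ has opposite signs.

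For $c\in I$ the linearisation is invertible on $e_c^\perp$. For small $\varepsilon$, the implicit function theorem therefore gives solutions of $F_c(\varphi)=\zeta e_c$, continuous in $c$, with
\[
\varphi=\varepsilon e_c+O(\varepsilon^2),\qquad\zeta=\varepsilon\mu(c)+O(\varepsilon^2)
\]
uniformly on $I$. For small $\varepsilon>0$, the number $\zeta$ changes sign on $I$ and so vanishes for some $c$. The corresponding $\varphi$ is non-zero, small in $C^2$, and smooth since it solves a regular second order equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(ii)]
\emph{The case $n=3$.} Let $N$ be the unit sphere with its Levi-Civita connection, so that $r=1$. For a positive function $u$ on $S^1$ with $u'<1$ put
\[
H=\coth2u,\qquad b=H'+2H^2-2=\frac{2(1-u')}{\sinh^22u}>0,
\]
and let $\beta=1/b$, $h=H\beta$ and $p=2H+b'/b$. Let $s$ be a periodic solution of $s'=1+ps-s^2$. One exists because $[\delta,1/\delta]$ is forward invariant for small $\delta>0$. Then~\eqref{eq:ab} and~\eqref{eq:minred} hold with $\alpha=1$, and
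\begin{equation}\label{eq:q3}
q(b\psi)=\int_{S^1}\big[(\psi'-4H\psi)^2-4(H^2-1)\psi^2\big]\,b\,\dd t.
\end{equation}
For constant $u$ this equals $b\int(\psi'^2+(12H^2+4)\psi^2)\,\dd t$, which is positive definite.

Choose $u_1>0$ with $u_1'\leqslant1$ everywhere and $u_1'=1$ on an open arc, and put $u_c=1-c+cu_1$. For $c=1$, the function $b$ is non-negative, is not identically zero, and vanishes on the arc. Take $\psi>0$ with $\psi'=4H\psi$ off the arc. Since $H>1$, the right side of~\eqref{eq:q3} is negative. It remains negative for some $c_1<1$, and Lemma~\ref{lem:bif} applies.

\emph{The case $n\geqslant4$.} Let $N$ be a flat $m$-torus. There is a constant, totally symmetric, trace-free tensor $T$ on $N$ with $T_{acd}T_{bcd}=\delta_{ab}$. Indeed, a multiple of the cubic form $\sum x_i^3$ on the hyperplane $\sum x_i=0$ in $\R^{m+1}$ has these properties, because the permutations act irreducibly. So every negative function $r$ is realised by $D^t=\nabla^{g_N}+\sqrt{-r}\,T$.

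Take $p=0$, $s=1$ and a function $H$ of mean zero with $|H|\leqslant\frac34$ and $H'\leqslant1$. Define $\beta$ by $\beta'=2H\beta$ and $\beta(0)=1$, and put $h=H\beta$. Then~\eqref{eq:minred} holds, and so does~\eqref{eq:ab} with
\[
r=\beta\big(H'+2H^2+(m-2)H-m\big)\leqslant\tfrac18(5-2m)\beta<0.
\]
For $H=0$ the form $q$ is positive definite. In general $V'=mHV$, and since $m\geqslant3$,
\[
q(V)\leqslant\int_{S^1}(4-12H^2)V^3\dd t.
\]
On $S^1=\R/2l\Z$ choose an odd function $H_1$ as above, with $H_1\leqslant0$ on $[0,l]$ and $H_1=-\frac34$ on $[\delta,l-1]$. For this function,
\[
\tfrac12q(V)\leqslant4\delta-\tfrac{11}4\int_\delta^{l-1}V^3\dd t+4V(l-1)^3.
\]
On $[0,l]$ we have $V\geqslant\e^{-3mt/4}$, and $V(l-1)\to0$ as $l\to\infty$. So $q(V)<0$ for small $\delta$ and large $l$. Lemma~\ref{lem:bif} applies to the family $H=cH_1$, $0\leqslant c\leqslant1$.
\end{proof}

\subsection{Concluding remarks}

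\begin{rmk}
A Lorentzian minimal Lagrangian connection preserves an area form exactly when $\lambda=1$, that is, when its model is a translation torus. For a fixed model, the compatible metrics form an affine space modelled on $C^\infty(\Sigma)$, and the inequality in Theorem~\ref{thm:torus} cuts out a non-empty open subset. So, as in the definite case, the connections depend on one arbitrary function and on finitely many parameters.
\end{rmk}

\begin{rmk}
We have not determined whether the non-uniqueness of Theorem~\ref{thm:high}(ii) occurs on every compact manifold of dimension at least three.
\end{rmk}

\end{document}
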